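# The vertex algebra generated by two Ising vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $e,f$ be Ising vectors in a complex vertex operator algebra of CFT type. We prove that they generate one of the nine algebras of Lam, Yamada and Yamauchi if and only if three explicit vectors of weight one vanish. In particular, this always happens when the weight-one space is zero. Neither positivity nor simplicity is assumed. The result includes the case $4A$, which had been left open even for positive definite algebras of moonshine type.

## 1. Introduction

A vertex operator algebra (VOA) $V$ is of *CFT type* if $V=\bigoplus_{n\ge0}V_n$ and $V_0=\mathbb C\mathbf 1$. An *Ising vector* is a Virasoro vector $e\in V_2$ generating the simple Virasoro VOA $L(\frac12,0)$. It defines the Miyamoto involution $\tau_e$ [Mi1]. For $x,y\in V_2$ write $x_{(3)}y=\langle x,y\rangle\mathbf 1$.

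### Previous results

Lam, Yamada and Yamauchi [LYY1, LYY2] constructed nine VOAs $U_{NX}$ of CFT type with zero weight-one space. Each is generated by two Ising vectors $\hat e,\hat f$.

| $NX$ | $1A$ | $2A$ | $2B$ | $3A$ | $3C$ | $4A$ | $4B$ | $5A$ | $6A$ |
|---|---|---|---|---|---|---|---|---|---|
| $2^{10}\langle\hat e,\hat f\rangle$ | 256 | 32 | 0 | 13 | 4 | 8 | 4 | 6 | 5 |

The following results concern a real VOA with $V_0=\mathbb R\mathbf 1$, $V_1=0$ and a **positive definite** invariant form.

* Miyamoto [Mi2] treated pairs whose involutions generate $S_3$, under a hypothesis giving $\tau_ef=\tau_fe$. He showed that $\langle e,f\rangle$ is $13/2^{10}$ or $1/2^8$ and found the weight-two space of the subalgebra they generate. In the first case he listed four candidates for this subalgebra, and Sakuma and Yamauchi [SY] identified it.
* Sakuma [Sa] determined the subalgebra of the Griess algebra $V_2$ generated by any two Ising vectors.
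* Zheng [Zh] and Jiao and Zheng [JZ] (see also [DJY, DZ]) proved that two Ising vectors generate some $U_{NX}$ **provided that $\langle e,f\rangle\ne2^{-7}$**. They decompose the conformal vector into Virasoro vectors of the discrete series. As [JZ] explains, this method fails in the remaining case $4A$.

Without positivity, Sakuma's theorem on weight-two algebras remains true [HRS, FMS]. For the whole VOA, Jiang, Lam and Yamauchi [JLY1, JLY2] obtained a classification without positivity when $V_1=0$ and all the generating Ising vectors have $\tau_e=1$. For two generators this covers $1A$, $2A$ and $2B$. For $V_1\neq0$, Desmet and Olyslager [DO] computed the fusion law of a single Ising vector.

### The new result

**Theorem.** *Let $V$ be a complex VOA of CFT type, let $e,f\in V$ be Ising vectors, and let $U$ be the vertex subalgebra they generate. The following are equivalent.*

(a) $e_{(2)}f=e_{(2)}(\tau_fe)=f_{(2)}(\tau_ef)=0$.

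(b) $U_1=0$.

(c) *There is an isomorphism from $U$ to one of the nine algebras $U_{NX}$ sending $e,f$ to $\hat e,\hat f$.*

The theorem goes beyond the results above in three ways.

1. It settles the case $4A$, and so completes the classification in the positive definite setting. It applies to real VOAs by complexification, since the isomorphism respects the generators.
2. It removes positivity in all nine cases. The simplicity of $U$ is a conclusion.
3. It replaces $V_1=0$ by the necessary and sufficient condition (a).

In Miyamoto's situation, one equation is enough.

**Corollary.** *Let $e\ne f$ be Ising vectors in a complex VOA of CFT type with $\tau_ef=\tau_fe$. They generate $U_{3A}$ or $U_{3C}$ if and only if $e_{(2)}f=0$. In that case $\langle e,f\rangle$ is $13/2^{10}$ or $1/2^8$, respectively.*

Some hypothesis on weight one is needed. The lattice VOA $V_{\mathbb Z\alpha}$ with $(\alpha,\alpha)=4$ contains the Ising vectors
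$$e_\theta=\tfrac1{16}\alpha(-1)^2\mathbf 1+\tfrac14\bigl(\exp(i\theta)e^\alpha+\exp(-i\theta)e^{-\alpha}\bigr),$$
and $\langle e_0,e_\theta\rangle=(1+\cos\theta)/8$ varies continuously.

The main step of the proof is in Section 5. There we show that any unexpected vector of low weight in $U$ would produce a nonzero invariant form on a certain Lie algebra, and that the Ising fusion rules force this form to vanish. A trace estimate then shows that $U$ is simple. Uniqueness follows by applying simplicity to a diagonal subalgebra of $U\times U_{NX}$.

## 2. Preliminaries

Write $Y(x,z)=\sum x_{(m)}z^{-m-1}$ and $\partial x=x_{(-2)}\mathbf 1$. We use the commutator and skew-symmetry formulas
$$[x_{(p)},y_{(q)}]=\sum_{j\ge0}\binom pj(x_{(j)}y)_{(p+q-j)},\qquad y_{(m)}x=\sum_{j\ge0}\frac{(-1)^{m+j+1}}{j!}\partial^j(x_{(m+j)}y).$$
For $x,y$ of weight two, put $xy=x_{(1)}y$ and $x[m]=x_{(m+1)}$. The operator $x[m]$ lowers weights by $m$.

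Let $a$ be an Ising vector of any VOA $V$. The following facts are standard [DMZ, Mi1].

**(I1)** $V$ is a direct sum of irreducible modules $L(\frac12,h)$, with $h\in\{0,\frac12,\frac1{16}\}$, for the Virasoro operators $a[m]$. Let $V^a(h)$ be the isotypic components. Every $a[0]$-stable subspace is the sum of its intersections with them. A vector of $V^a(h)$ killed by all $a[m]$ with $m>0$ has $a[0]$-eigenvalue $h$. We call such a vector *$a$-primary*.

**(I2)** All products $x_{(m)}y$ respect the commutative fusion rules
$$0\times h=h,\qquad \tfrac12\times\tfrac12=0,\qquad \tfrac12\times\tfrac1{16}=\tfrac1{16},\qquad \tfrac1{16}\times\tfrac1{16}=0+\tfrac12.$$
The automorphism $\tau_a$ is $-1$ on $V^a(\frac1{16})$ and $1$ on the other components. Its fixed subalgebra has an automorphism $\sigma_a$, equal to $1$ on $V^a(0)$ and $-1$ on $V^a(\frac12)$.

**(I3)** If $v$ is $a$-primary, then $a[-1]^2v\in\mathbb C\,a[-2]v$. If also $v\in V^a(0)$, then $a[-1]v=0$.

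Call a subspace $B\subset V_2$ a *Griess subspace* if
$$B_{(1)}B\subset B,\qquad B_{(3)}B\subset\mathbb C\mathbf 1,\qquad B_{(m)}B=0\quad\text{for }m=2\text{ and }m\ge4.$$
By skew-symmetry, the product on $B$ is commutative and $\langle\,,\rangle$ is symmetric. For $x,y\in B$ and $m=\pm1$, the commutator formula gives
$$[x[m],y[n]]=[x[0],y[m+n]]+m\,(xy)[m+n].\tag{1}$$
Applying the case $m=n=1$ to $z\in B$ shows that the form is invariant: $\langle xy,z\rangle=\langle y,xz\rangle$.

Suppose that $v\in V_2$ and that $a,v$ lie in a Griess subspace, or that $V$ is of CFT type and $a_{(2)}v=0$. Then $v-4\langle a,v\rangle a$ is killed by all $a[m]$ with $m>0$. Hence
$$v=4\langle a,v\rangle a+v^0+v^{1/2}+v^{1/16},\tag{2}$$
where $v^h\in V^a(h)$ is $a$-primary.

Given Ising vectors $e,f$, put
$$\rho=\tau_f\tau_e,\qquad a_{2i}=\rho^ie,\qquad a_{2i+1}=\rho^if,\qquad \tau_i=\tau_{a_i}.$$
Then $\tau_ia_j=a_{2i-j}$ for all $i,j\in\mathbb Z$.

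## 3. Condition (a) gives a Griess subspace

The calculation in this section follows Sakuma [Sa]. We repeat it because we must keep track of the products $x_{(2)}y$, which vanish automatically in his setting.

**Proposition 1.** *If $V$ is of CFT type and (a) holds, then there is a Griess subspace $B$ which is generated as an algebra by $e$ and $f$.*

*Proof.* For $v,w\in V_2$, skew-symmetry gives $v_{(2)}w=-w_{(2)}v$, and $vw=wv$ whenever $v_{(2)}w=0$. Thus (a) implies $(a_i)_{(2)}a_j=0$ for $|i-j|\le2$.

For an Ising vector $a$ and $v\in V_2$ with $a_{(2)}v=0$, put
$$v^+=\tfrac12(v+\tau_av),\qquad s(a,v)=av-\tfrac1{16}(a+v).$$
By (2), the following congruences hold modulo $\mathbb Ca$:
$$\begin{gathered}v^+\equiv v^0+v^{1/2},\qquad 16s(a,v)\equiv-v^0+7v^{1/2},\\ v^0\equiv\tfrac78v^+-2s(a,v),\qquad v^{1/2}\equiv\tfrac18v^++2s(a,v),\\ a\,s(a,v)\equiv\tfrac7{16}s(a,v)+\tfrac7{256}v^+.\end{gathered}\tag{3}$$
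In particular, $\tau_a$ fixes $s(a,v)$. The span of $a,v,\tau_av,s(a,v)$ is stable under $a_{(1)}$ and killed by $a_{(2)}$.

The vectors $s=s(a_0,a_1)$, $s_0=s(a_0,a_2)$ and $s_1=s(a_1,a_{-1})$ are therefore fixed by $\tau_0$ and $\tau_1$. For $i=0,1$, the space
$$E_i=\operatorname{span}(a_{i-2},\dots,a_{i+2},s,s_0,s_1)$$
is $\tau_i$-stable.

Take $a=a_0$, $x=\frac12(a_1+a_{-1})$ and $y=\frac12(a_2+a_{-2})$, and let
$$Z=\operatorname{span}(a,x,s)=\operatorname{span}(a,x^0,x^{1/2}).$$
Since $s=s(a_{\pm1},a_0)$, we have $x_{(2)}s=0$. Hence $Z_{(2)}Z=0$, and products of elements of $Z$ commute. Also $aZ\subset Z$.

Put $p=x^0x^0$, $q=x^{1/2}x^{1/2}$ and $r=x^0x^{1/2}$. Then $p,q\in V^a(0)$ and $r\in V^a(\frac12)$. Modulo $Z$ we have
$$\begin{aligned}p+q+2r&\equiv xx\equiv\tfrac12s_1,\\ -p+7q+6r&\equiv16xs\equiv\tfrac7{32}y,\\ p+49q-14r&\equiv256ss.\end{aligned}\tag{4}$$
The second line uses the last formula of (3) for the Ising vectors $a_{\pm1}$. Separating its isotypic components gives
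$$-p+7q\equiv\tfrac7{32}y^0,\qquad r\equiv\tfrac7{192}y^{1/2}.\tag{5}$$

Because $V$ is of CFT type and $L(\frac12,0)_1=0$, every vector of $V^a(0)\cap V_2$ is a multiple of $a$ plus an $a$-primary vector. The first line of (4), together with (5), now shows that $a_{(2)}s_1=0$ and $as_1\in E_0$. Therefore $a_0E_0\subset E_0$ and $(a_0)_{(2)}E_0=0$. By symmetry, the same holds for $a_1$ and $E_1$.

Next, $p+49q-14r=7(p+q+2r)+6(-p+7q)-28r$. So (3)–(5) give
$$256ss\equiv\tfrac72s_1-\tfrac{14}3s_0+\tfrac{49}{96}(a_2+a_{-2})\pmod Z.$$
Interchange $e$ and $f$, and subtract the two expressions for $ss$. We obtain
$$16(s_1-s_0)+a_{-2}-a_3\in\operatorname{span}(a_{-1},a_0,a_1,a_2,s).\tag{6}$$
Thus $E_0=E_1$; call this space $B$. It is stable under $\tau_0$ and $\tau_1$. So it contains every $a_i$, and $a_iB\subset B$ and $(a_i)_{(2)}B=0$ for all $i$.

By (3) and (6), $B$ is spanned by the $a_i$, $x^{1/2}$ and $y^{1/2}$. For $z,w\in\{x,y\}$ we know that $zw^{1/2}\in B$ and $z_{(2)}w^{1/2}=0$. Taking components in $V^a(0)$ gives $z^{1/2}w^{1/2}\in B$ and $(z^{1/2})_{(2)}w^{1/2}=0$. Hence $B$ is a Griess subspace.

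Finally, by (I1), any subalgebra of $B$ containing $e$ and $f$ is stable under $\tau_0$ and $\tau_1$. It therefore equals $B$. ∎

## 4. The Norton–Sakuma algebras

In Sections 4–6 we work under the following hypothesis. We do not assume $V_0=\mathbb C\mathbf 1$, because in Section 7 we apply the results to a direct product.

**(H)** *$V$ is a complex VOA, $B\subset V_2$ is a Griess subspace generated as an algebra by Ising vectors $e,f$, and $U$ is the vertex subalgebra generated by $e,f$.*

By (2), (I2) and invariance of the form, $e/2$ and $f/2$ are primitive axes of Monster type $(\frac14,\frac1{32})$ in $B$. We use the following classification.

**Norton–Sakuma theorem** ([HRS, Theorems 1.2 and 8.7], [FMS, Theorem 1.6]). *A commutative algebra over a field of characteristic zero that is generated by two primitive axes of Monster type $(\frac14,\frac1{32})$ is one of the nine Norton–Sakuma algebras $NX$, with these axes as its standard generators.*

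The weight-two algebra of $U_{NX}$ has type $NX$. The multiplication tables are in [IPSS, Table 3], and the identity elements are in [CR, Table 2]. We record what we need, with all idempotents doubled to match our normalization.

In type $NX$ the sequence $(a_i)$ has exact period $N\le6$. The invariant form with $\langle e,e\rangle=\langle f,f\rangle=\frac14$ is unique and nondegenerate (see [KMS, §4.5]). A basis of $B$ consists of $a_0,\dots,a_{N-1}$ and the extra vectors listed below, which are fixed by every $\tau_i$. Put $\Sigma=a_0+\dots+a_{N-1}$, and let $\omega\in B$ be twice the identity.

| Type | Extra vectors | $\omega$ |
|---|---|---|
| $1A,\ 2B$ | none | $\Sigma$ |
| $2A$ | $d$ | $\frac45\Sigma+\frac45d$ |
| $3A$ | $u_3$ | $\frac{16}{21}\Sigma+\frac9{14}u_3$ |
| $3C$ | none | $\frac{32}{33}\Sigma$ |
| $4A$ | $u_4$ | $\frac45\Sigma+\frac25u_4$ |
| $4B$ | $d$ | $\frac45\Sigma+\frac35d$ |
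| $5A$ | $u_5$ | $\frac{32}{35}\Sigma$ |
| $6A$ | $d,\ u_3$ | $\frac23\Sigma+\frac12d+\frac38u_3$ |

In every case there is thus a vector $t$, fixed by all $\tau_i$, such that
$$B=\operatorname{span}(a_i:i\in\mathbb Z)+\mathbb C\omega+\mathbb Ct.\tag{7}$$

Whenever $d$ occurs, $d=a_0+a_{N/2}-4a_0a_{N/2}$ and $\langle a_0,a_{N/2}\rangle=\frac1{32}$. By (2), this says that $d=\sigma_{a_0}a_{N/2}$. So $d$ is an Ising vector.

In type $6A$, the vectors $a_0,a_2,a_4,u_3$ span a subalgebra of type $3A$. If $\omega'$ is twice its identity, the table gives
$$\omega=\tfrac29(a_0+a_2+a_4)+\tfrac23(a_1+a_3+a_5)+\tfrac12d+\tfrac7{12}\omega'.\tag{8}$$

In types $3A$ and $4A$, the multiplication tables show that the following vectors satisfy $a_0b=\frac12b$ and have the stated norms and squares:
$$3A:\quad b=128(a_1+a_{-1})+92a_0-105\omega,\quad\langle b,b\rangle=2187,\quad bb=5670\omega-1296a_0;\tag{9}$$
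$$4A:\quad b=16(a_1+a_3)+14(a_0+a_2)-15\omega,\quad\langle b,b\rangle=15,\quad bb=30\omega.\tag{10}$$

Finally, $\omega$ is a conformal vector of $U$. Indeed, $\omega-e$ is $e$-primary with eigenvalue $0$, so (I3) gives $e_{(m)}(\omega-e)=0$ for all $m\ge0$. By skew-symmetry, $\omega_{(0)}e=\partial e$, and likewise $\omega_{(0)}f=\partial f$. Hence the derivations $\omega_{(0)}$ and $\partial$ agree on $U$. It follows that $[\omega[0],x[m]]=-m\,x[m]$ for $x\in B$, so $\omega[0]$ is the weight operator on $U$.

## 5. The vectors of low weight

We begin with a lemma on Lie algebras.

**Lemma 2.** *Let $\mathfrak g$ be a Lie algebra generated by a copy of the vector space $B$. Let $\kappa$ be a vector-valued symmetric invariant bilinear form on $\mathfrak g$. Suppose that for all $i\in\mathbb Z$ and $x\in B$,*
$$[\omega,x]=0,\qquad[a_i,[a_i,x]]=0,\qquad[a_i,x+\tau_ix]\in\operatorname{rad}\kappa.\tag{11}$$
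*Then $\kappa(\mathfrak g,[\mathfrak g,\mathfrak g])=0$.*

*Proof.* The radical is an ideal, and we pass to the quotient by it. Then $[a_i,\tau_ix]=-[a_i,x]$. By (7), both $\omega$ and $t$ are central.

Put $z(i,k)=[a_i,a_{i+k}]$. We have $z(i,k)=-[a_i,a_{i-k}]=z(i-k,k)$. By the second relation in (11), $z(i,k)$ commutes with $a_j$ whenever $j\equiv i\pmod k$.

In particular, $z(i,1)$ is central. The Jacobi identity then gives $[a_{i+1},z(i,2)]=0$. Since $z(i,2)$ depends only on the parity of $i$, it too is central. As $N\le6$, the only remaining brackets $[a_i,a_j]$ are the $z(i,3)$ with $N=6$. These vanish, because $\tau_ia_{i+3}=a_{i+3}$. Thus $\mathfrak g$ is spanned by the $a_i$ and central elements.

The trilinear map $\Theta(x,y,z)=\kappa(x,[y,z])$ is alternating, so it vanishes when any argument is central. It remains to show that $\Theta(a_i,a_j,a_k)=0$ for $i<j<k$.

If $j-i\le k-j$, replace $a_i$ by $\tau_ja_i=a_{2j-i}$. Otherwise replace $a_k$ by $\tau_ja_k=a_{2j-k}$. This only changes the sign of $\Theta$, and it reduces the difference between the largest and smallest index. After finitely many steps two indices coincide, so the value is zero. ∎

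**Proposition 3.** *Under (H), we have $U_k=0$ for $k<0$, $U_0=\mathbb C\mathbf 1$, $U_1=0$ and $U_2=B$.*

*Proof.* Let $F_n$ be the span of the vectors
$$x^1_{(m_1)}\cdots x^r_{(m_r)}\mathbf 1\qquad(r\le n,\ x^j\in B,\ m_j\in\mathbb Z).$$
These spaces are graded by weight and exhaust $U$. The iterate formula gives $(F_i)_{(m)}F_j\subset F_{i+j}$ for every $m$. Therefore
$$G=\bigoplus_{n\ge0}G^n,\qquad G^n=F_n/F_{n-1},$$
is a vertex algebra generated by $B\subset G^1$. It is graded both by weight and by the *length* $n$.

Define subspaces of $G^n$ by
$$\mathfrak g^1=B,\quad\mathfrak g^n=B_{(0)}\mathfrak g^{n-1},\qquad R^1=\mathbb C[\partial]B,\quad R^n=\sum_{m\ge0}\mathbb C[\partial]B_{(m)}R^{n-1}.$$
The space $\mathfrak g^n$ has weight $n+1$. The sum $R=\bigoplus R^n$ is the Lie conformal subalgebra generated by $B$. By the commutator formula, $G$ is spanned by normally ordered products of elements of $R$.

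We claim that
$$R^n=\mathbb C[\partial]\mathfrak g^n\qquad\text{for all }n\ge1.\tag{12}$$
This implies that all weights of $G^n$ are at least $n+1$ for $n\ge1$, and the proposition follows.

We prove (12) by induction. Assume it for all lengths less than $n$. It suffices to show that
$$B_{(m)}\mathfrak g^{n-1}=0\quad\text{in }G^n\qquad(m\ge1).\tag{13}$$
For $n=2$ this holds because $B$ is a Griess subspace. Let $n\ge3$.

*Step 1: a Lie algebra.* For $1\le k<n$, the induction hypothesis shows that $G^k$ has weights at least $k+1$, and that its weight $k+1$ part is $\mathfrak g^k$. So if $x\in\mathfrak g^i$, $y\in\mathfrak g^j$ and $i+j<n$, then
$$x_{(0)}y\in\mathfrak g^{i+j},\qquad x_{(m)}y=0\ \ (m\ge1),\qquad[x_{(p)},y_{(q)}]=(x_{(0)}y)_{(p+q)}.\tag{14}$$
On $\mathfrak g=\bigoplus_{k<n}\mathfrak g^k$, put $[x,y]=x_{(0)}y$ if $i+j<n$, and $[x,y]=0$ otherwise. By skew-symmetry and (14), this is a Lie algebra generated by $B$.

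*Step 2: an invariant form.* Let $x,y,z\in\mathfrak g$ have lengths adding up to $n$. By (14),
$$[x,y]_{(m)}z=[x_{(1)},y_{(m-1)}]z=\begin{cases}0&m\ge2,\\ x_{(1)}[y,z]&m=1.\end{cases}\tag{15}$$
Now let $v,w\in\mathfrak g$ have lengths adding up to $n$. Since $n\ge3$, one of them is a sum of brackets. By (15) and skew-symmetry, $v_{(m)}w=0$ for $m\ge2$, and $v_{(1)}w=w_{(1)}v$. This proves (13) for $m\ge2$. It also shows that all weights of $G^n$ are at least $n$.

Define $\kappa(v,w)=v_{(1)}w\in G^n$ when the lengths add up to $n$, and $\kappa(v,w)=0$ otherwise. This form is symmetric, and it is invariant by (15). Since $\mathfrak g^{n-1}\subset[\mathfrak g,\mathfrak g]$, Lemma 2 will give the remaining case of (13) once we verify (11).

The first two relations in (11) are immediate. For $x\in B$ we have $\omega_{(0)}x=\partial x\in F_1$. For $a=a_i$, (2) and (I3) give $a_{(0)}a_{(0)}x\in F_2$. The third relation takes two more steps. Fix $a=a_i$.

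*Step 3: if $v\in F_{n-1}\cap U_n$ lies in a single component $V^a(h)$, then $a[0]v\in F_{n-1}$.*

Let $K=\bigoplus_{k<n}(F_n\cap U_k)$. Neither $G^n$ nor $G^{n-1}$ has weights below $n$, so $K\subset F_{n-2}$. Thus each $a[m]$ maps $K$ into $F_{n-1}$, and any image of weight below $n$ lies in $K$ again. In particular, $K$ is stable under $a[m]$ for $m\ge0$.

Let $M$ be the submodule generated by $K$ under all the $a[m]$. It is spanned by the vectors $a[-m_1]\cdots a[-m_r]w$ with $w\in K$ homogeneous and all $m_j>0$. If such a vector has weight $n$, then it lies in $a[-m_1]K$. Hence $M\cap U_n\subset F_{n-1}$.

For $m>0$ we have $a[m]v\in F_n\cap U_{n-m}\subset K$. So the image of $v$ in $U/M$ is killed by all positive modes of $a$, and it lies in a direct sum of copies of $L(\frac12,h)$. Therefore $a[0]v-hv\in M\cap U_n\subset F_{n-1}$, as required.

*Step 4: the third relation.* Let $x\in B$ be fixed by $\tau_a$, and let $y\in\mathfrak g^{n-2}$. Represent $y$ by $\tilde y\in F_{n-2}\cap U_{n-1}$. Since $K$ is $a[0]$-stable, the isotypic components of $\tilde y$ also lie in $F_{n-2}\cap U_{n-1}$.

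The components of $x$ lie in $B$ and have type $0$ or $\frac12$. By (I2), fusing either of these types with any type gives a single type. Hence $x_{(0)}\tilde y$ is a sum of vectors to which Step 3 applies, and $a_{(1)}x_{(0)}\tilde y\in F_{n-1}$. In $G^n$ this says
$$\kappa([a,x],y)=\kappa(a,[x,y])=0.$$
So $[a,x]\in\operatorname{rad}\kappa$. This verifies (11) and completes the induction. ∎

## 6. Simplicity

We continue to assume (H). Suppose that $I$ is a nonzero proper ideal of $U$. It is graded, since $\omega[0]$ is the weight operator. We have $I_0=I_1=0$. By Proposition 3, $I_2$ is a subspace of $B$, and $\langle B,I_2\rangle\mathbf 1\subset I_0=0$. Since the form on $B$ is nondegenerate, $I_2=0$.

Thus the lowest nonzero weight space $T=I_h$ has
$$h\ge3.\tag{16}$$
The space $T$ is finite-dimensional. For $x\in B$, it is stable under $x[0]$ and killed by $x[m]$ for $m>0$. If $a\in B$ is an Ising vector, then $a[0]$ is diagonalizable on $T$ with eigenvalues in $\{0,\frac12,\frac1{16}\}$.

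We shall contradict (16) by taking traces on $T$. We need the following analogue of the relation $G_0^2=L_0-c/24$ in the Ramond algebra.

**Lemma 4.** *Let $a\in B$ be an Ising vector, and let $b\in B$ satisfy $ab=\frac12b$. On $T$, the operator $b[0]$ maps the $0$- and $\frac12$-eigenspaces of $a[0]$ into each other. It preserves the $\frac1{16}$-eigenspace $S$, and*
$$b[0]^2=\tfrac14(bb)[0]-\tfrac1{16}\langle b,b\rangle\quad\text{on }S.$$

*Proof.* The statements about eigenspaces follow from (I2). Also $bb\in V^a(0)$, so $(bb)[0]$ preserves $S$. By (2) and invariance, $a(bb)=8\langle a,bb\rangle a=4\langle b,b\rangle a$.

Write $L_m=a[m]$ and $b_m=b[m]$. Formula (1) with $(m,n)=(1,-1)$ gives the following identities on $S$:
$$L_1b_{-1}=b_1L_{-1}=\tfrac12b_0,\quad L_1L_{-1}=\tfrac18,\quad b_1b_{-1}=(bb)[0],\quad L_1(bb)[-1]=\tfrac14\langle b,b\rangle.$$

Take $w\in S$ and put $v=b_{-1}w$. The vector $v-4L_{-1}b_0w$ lies in $V^a(\frac1{16})$. It is killed by $L_1$, by the identities above, and by $L_m$ for $m\ge2$, by the minimality of $h$. So it is $a$-primary, and
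$$L_0v=\tfrac1{16}v+4L_{-1}b_0w.$$
Since $b_1v\in S$, it follows that $[L_0,b_1]v=-4b_1L_{-1}b_0w=-2b_0^2w$.

Formula (1) also gives $[L_1,b_0]=[L_0,b_1]+\frac12b_1$ and $[b_0,b_{-1}]=\frac12(bb)[-1]$. Therefore
$$\begin{aligned}\tfrac18\langle b,b\rangle w&=L_1[b_0,b_{-1}]w\\ &=[L_1,b_0]v+b_0L_1b_{-1}w-L_1b_{-1}b_0w\\ &=-2b_0^2w+\tfrac12(bb)[0]w.\end{aligned}$$
This is the stated formula. ∎

**Proposition 5.** *Under (H), the vertex algebra $U$ is simple.*

*Proof.* Suppose not, and take $T=I_h$ as above. For $x\in B$ put
$$\varphi(x)=\frac{\operatorname{tr}_Tx[0]}{\dim T}.$$
Then $\varphi(\omega)=h$, and $0\le\varphi(a)\le\frac12$ for every Ising vector $a\in B$. We contradict (16) in each type.

*Types $1A$, $2B$, $2A$, $3C$, $4B$, $5A$.* The table expresses $\omega$ as a positive combination of Ising vectors. So $h$ is at most half the sum of the coefficients. These bounds are $\frac12,\ 1,\ \frac65,\ \frac{16}{11},\ \frac{19}{10},\ \frac{16}7$, respectively. All are less than $3$.

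*Type $4A$.* Take $a=a_0$ and $b$ from (10). By Lemma 4, only $S$ contributes to the trace of $b[0]$, and $b[0]^2=\frac{15}2h-\frac{15}{16}$ on $S$. Since $h\ge3$, this gives $|\varphi(b)|\le2h$. Applying $\varphi$ to the definition of $b$ gives $15h\le16+14+2h$. So $h\le\frac{30}{13}<3$.

*Types $3A$ and $6A$.* Let $B'=B$ in type $3A$. In type $6A$, let $B'$ be the subalgebra of type $3A$ used in (8). Let $\omega'$ be twice the identity of $B'$. We show that every eigenvalue $k\in\mathbb C$ of $\omega'[0]$ on $T$ satisfies $|k|<\frac73$.

By the last paragraph of Section 4, applied to $B'$, the operator $\omega'[0]$ commutes with $x[0]$ for all $x\in B'$. So these operators preserve the generalized $k$-eigenspace $T'\subset T$. Let $\varphi'$ be the normalized trace on $T'$, and let $b\in B'$ be the vector given by (9) for the algebra $B'$.

By Lemma 4, only $S\cap T'$ contributes to $\varphi'(b)$. Every eigenvalue $\beta$ of $b[0]$ on that space satisfies
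$$\beta^2=\tfrac14(5670k-81)-\tfrac{2187}{16}=\tfrac{2835}2k-\tfrac{2511}{16}.$$
We may assume $|k|\ge2$. Then $|\beta|^2\le(709+40)|k|^2<(28|k|)^2$, so $|\varphi'(b)|\le28|k|$. Applying $\varphi'$ to the definition of $b$ gives
$$105|k|\le128+46+28|k|.$$
Hence $|k|\le\frac{174}{77}<\frac73$, as claimed.

In type $3A$ this gives $h<\frac73$. In type $6A$ it gives $|\varphi(\omega')|<\frac73$, and (8) yields
$$h\le\tfrac12\left(\tfrac23+2+\tfrac12\right)+\tfrac7{12}\cdot\tfrac73=\tfrac{53}{18}<3.$$
Both contradict (16). ∎

## 7. Proofs of the theorem and the corollary

*Proof of the theorem.* Condition (c) implies (b), since $(U_{NX})_1=0$. Condition (b) implies (a), since $U$ is stable under $\tau_e$ and $\tau_f$, so the three vectors in (a) lie in $U_1$.

Assume (a). By Proposition 1, hypothesis (H) holds for some $B$. Let $NX$ be its type, and let $\hat B$ be the weight-two algebra of $U_{NX}$. By the Norton–Sakuma theorem there is an algebra isomorphism $\psi:B\to\hat B$ with $\psi(e)=\hat e$ and $\psi(f)=\hat f$. It preserves the invariant forms, by their uniqueness.

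In particular, $U$ and $U_{NX}$ have the same central charge $2\langle\omega,\omega\rangle$. So the direct product $U\times U_{NX}$, with componentwise operations and vacuum $(\mathbf 1,\mathbf 1)$, is a VOA. Consider the graph
$$\Gamma=\{(x,\psi(x)):x\in B\}.$$
Because $\psi$ preserves both the product and the form, $\Gamma$ is a Griess subspace. It is generated as an algebra by $(e,\hat e)$ and $(f,\hat f)$. These are Ising vectors, since each generates a diagonal copy of $L(\frac12,0)$.

Thus (H) holds for $\Gamma$. By Proposition 5, the vertex subalgebra $W$ generated by $(e,\hat e)$ and $(f,\hat f)$ is simple. The projections $W\to U$ and $W\to U_{NX}$ are surjective, so both are isomorphisms. Together they give an isomorphism $U\to U_{NX}$ sending $e,f$ to $\hat e,\hat f$. ∎

*Proof of the corollary.* Necessity is clear. Suppose that $e_{(2)}f=0$. Then
$$e_{(2)}(\tau_fe)=e_{(2)}(\tau_ef)=\tau_e(e_{(2)}f)=0,$$
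and similarly $f_{(2)}(\tau_ef)=0$. So the theorem applies. Since $a_{-1}=a_2$ and $a_0\ne a_1$, we have $N=3$. ∎

## References

[CR] A. Castillo-Ramirez, Idempotents of the Norton–Sakuma algebras, *J. Group Theory* 16 (2013).

[DJY] C. Dong, X. Jiao, N. Yu, 6A-algebra and its representations, *J. Algebra* 533 (2019).

[DMZ] C. Dong, G. Mason, Y. Zhu, Discrete series of the Virasoro algebra and the moonshine module, *Proc. Sympos. Pure Math.* 56, Part 2 (1994).

[DO] J. Desmet, L. Olyslager, Decompositions of Griess algebras beyond the OZ-setting, arXiv:2608.09339.

[DZ] C. Dong, W. Zheng, Uniqueness of VOA structure of 3C-algebra and 5A-algebra, arXiv:2002.11482.

[FMS] C. Franchi, M. Mainardis, S. Shpectorov, 2-generated axial algebras of Monster type, arXiv:2101.10315.

[HRS] J. I. Hall, F. Rehren, S. Shpectorov, Universal axial algebras and a theorem of Sakuma, *J. Algebra* 421 (2015); arXiv:1311.0217.

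[IPSS] A. A. Ivanov, D. V. Pasechnik, Á. Seress, S. Shpectorov, Majorana representations of the symmetric group of degree 4, *J. Algebra* 324 (2010).

[JLY1] C. Jiang, C. H. Lam, H. Yamauchi, Vertex operator algebras generated by Ising vectors of σ-type, arXiv:1803.01385.

[JLY2] C. Jiang, C. H. Lam, H. Yamauchi, The classification of vertex operator algebras of OZ-type generated by Ising vectors of σ-type, arXiv:2312.09713.

[JZ] X. Jiao, W. Zheng, Vertex operator algebras generated by two Ising vectors, arXiv:2201.11359.

[KMS] S. Khasraw, J. McInroy, S. Shpectorov, On the structure of axial algebras, arXiv:1809.10132.

[LYY1] C. H. Lam, H. Yamada, H. Yamauchi, Vertex operator algebras, extended $E_8$ diagram, and McKay's observation on the Monster simple group, *Trans. Amer. Math. Soc.* 359 (2007).

[LYY2] C. H. Lam, H. Yamada, H. Yamauchi, McKay's observation and vertex operator algebras generated by two conformal vectors of central charge 1/2, *Int. Math. Res. Pap.* (2005); arXiv:math/0503239.

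[Mi1] M. Miyamoto, Griess algebras and conformal vectors in vertex operator algebras, *J. Algebra* 179 (1996).

[Mi2] M. Miyamoto, Vertex operator algebras generated by two conformal vectors whose τ-involutions generate $S_3$, *J. Algebra* 268 (2003).

[Sa] S. Sakuma, 6-transposition property of τ-involutions of vertex operator algebras, *Int. Math. Res. Not.* (2007); arXiv:math/0608709.

[SY] S. Sakuma, H. Yamauchi, Vertex operator algebra with two Miyamoto involutions generating $S_3$, *J. Algebra* 267 (2003).

[Zh] W. Zheng, The VOAs generated by two Ising vectors $e$ and $f$ with $\langle e,f\rangle=1/2^8$ or $3/2^9$, arXiv:2002.11481.
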